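\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\, \mathrm{d}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\jap}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\title[Steady states of the Vlasov--Poisson--Landau system for fermions]{Smooth steady states of the Vlasov--Poisson--Landau system for fermions with large boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth stationary solutions of the Vlasov--Poisson--Landau system with Coulomb collisions and Fermi--Dirac statistics in a three-dimensional star-shaped domain. The inflow data may be arbitrarily far from equilibrium. There is no restriction on the number of species, or on the size of the applied voltage, the imposed magnetic field and the collision frequencies. The solutions have the Gaussian decay rate of the inflow data, and they are H\"older continuous up to the boundary when these data are Lipschitz. Without the self-consistent field, the results hold in every smooth bounded domain.
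\end{abstract}
\maketitle

\section{Introduction}

We study the steady states of a collisional plasma that is driven through its boundary. The plasma occupies a bounded, connected open set $\Omega\subset\R^3$ with smooth boundary and outer unit normal $n$. We write
\[\cO=\Omega\times\R^3,\qquad \Gamma=\partial\Omega\times\R^3,\qquad \Gamma_\pm=\{(x,v)\in\Gamma:\pm v\cdot n(x)>0\}.\]
There are $N\geq1$ species of fermions, for instance electrons and protons. Species $i$ has mass $m_i>0$, charge $q_i\in\R$ and phase space density $\mu_if_i(x,v)$, where the constant $\mu_i>0$ is the density of quantum states. The exclusion principle reads $0\leq f_i\leq1$. The stationary Vlasov--Poisson--Landau system is
\begin{align}
v\cdot\nabla_xf_i+F_i\cdot\nabla_vf_i&=Q_i(f)\quad\text{in }\cO, & f_i&=g_i\quad\text{on }\Gamma_-,\label{e:main}\\
-\Delta\Phi&=\kappa\sigma[f]+\sigma_0\quad\text{in }\Omega, & \Phi&=\Phi_b\quad\text{on }\partial\Omega,\label{e:poisson}
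\end{align}
with
\[F_i=\frac{q_i}{m_i}\left(-\nabla\Phi+v\times H\right),\qquad \sigma[f]=\sum_iq_i\mu_i\int_{\R^3}f_i\dd v.\]
The coupling constant $\kappa\geq0$ and the applied voltage $\Phi_b\in C^2(\partial\Omega)$ are given. So are the background charge $\sigma_0(x)$ and the magnetic field $H(x)$, which we take bounded and smooth in $\Omega$. Collisions are described by the Landau--Fermi--Dirac operator with Coulomb potential,
\begin{gather*}
Q_i(f)=\sum_j\frac{\nu_{ij}}{\mu_im_i}\nabla_v\cdot\int_{\R^3}a(v-w)J_{ij}(v,w)\dd w,\qquad a(z)=\frac1{8\pi|z|}\left(I-\frac{z\otimes z}{|z|^2}\right),\\
J_{ij}(v,w)=\frac{f_j(w)(1-f_j(w))}{m_i}\nabla f_i(v)-\frac{f_i(v)(1-f_i(v))}{m_j}\nabla f_j(w),
\end{gather*}
where $\nu_{ij}=\nu_{ji}>0$. Let $b(z)=\nabla\cdot a(z)=-z/(4\pi|z|^3)$, so that $-\nabla\cdot b$ is the Dirac mass. With convolutions taken in $v$, set
\begin{equation}\label{e:coefficients}
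\bar a_i[f]=\sum_j\frac{\nu_{ij}}{\mu_im_i^2}\,a*\big(f_j(1-f_j)\big),\qquad \bar c_i[f]=\sum_j\frac{\nu_{ij}}{\mu_im_im_j}f_j,\qquad \bar b_i[f]=b*\bar c_i[f].
\end{equation}
Then
\begin{equation}\label{e:Q}
\begin{split}
Q_i(f)&=\nabla_v\cdot\left[\bar a_i\nabla_vf_i-\bar b_if_i(1-f_i)\right]\\
&=\nabla_v\cdot[\bar a_i\nabla_vf_i]-(1-2f_i)\,\bar b_i\cdot\nabla_vf_i+\bar c_if_i(1-f_i).
\end{split}
\end{equation}

The inflow data are measurable functions that satisfy, for some constants $C_0,\beta_i>0$,
\begin{equation}\label{e:g-upper}
0\leq g_i\leq\min\{1,C_0e^{-\beta_i|v|^2}\}\quad\text{on }\Gamma_-.
\end{equation}
We also require that, for at least one species $i$ and some $\eta>0$,
\begin{equation}\label{e:g-lower}
\eta\leq g_i\leq1-\eta\quad\text{on a nonempty relatively open subset of }\Gamma_-.
\end{equation}
Neither condition involves smallness. Under \eqref{e:g-upper}, every continuous $g_i\not\equiv0$ satisfies \eqref{e:g-lower}. The role of \eqref{e:g-lower} is to keep away from the states with $f_j(1-f_j)\equiv0$ for all $j$, for which the diffusion vanishes. For example, in the absence of fields, the indicator function of a ball in $v$ is a discontinuous steady state.

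By a \emph{smooth solution} of \eqref{e:main}--\eqref{e:poisson} we mean the following. The functions $f_i\in C^\infty(\cO)$ take values in $[0,1]$ and are Schwartz functions of $v$ for each $x\in\Omega$. The potential $\Phi$ belongs to $C^\infty(\Omega)\cap W^{2,p}(\Omega)$ for all $p<\infty$ and equals $\Phi_b$ on $\partial\Omega$. The differential equations hold pointwise. Finally, each $f_i$ has a trace $\gamma f_i:\Gamma\to[0,1]$ that equals $g_i$ on $\Gamma_-$, both $f_i$ and $\gamma f_i$ are bounded by a Gaussian in $v$, and
\begin{equation}\label{e:green}
\int_\Gamma(v\cdot n)\,\gamma f_i\,\varphi=\int_\cO f_i\left[v\cdot\nabla_x\varphi+F_i\cdot\nabla_v\varphi+\nabla_v\cdot(\bar a_i\nabla_v\varphi)+(1-f_i)\,\bar b_i\cdot\nabla_v\varphi\right]
\end{equation}
for all $\varphi\in C_c^\infty(\R^6)$.

Our main result is that such a solution always exists.

\begin{theorem}\label{t:main}
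Assume \eqref{e:g-upper} and \eqref{e:g-lower}. If $\kappa>0$, assume also that $\Omega$ is star-shaped, in the sense that $x\cdot n(x)\geq0$ on $\partial\Omega$. Then \eqref{e:main}--\eqref{e:poisson} has a smooth solution, and
\begin{equation}\label{e:gaussian}
f_i(x,v)\leq C_1e^{-\beta_i|v|^2}\quad\text{in }\cO,\qquad i=1,\dots,N.
\end{equation}
For every $\beta<\beta_i$, each derivative of $f_i$ is $O(e^{-\beta|v|^2})$, locally uniformly in $x\in\Omega$. Every species that satisfies \eqref{e:g-lower} has $0<f_i<1$ throughout $\cO$.

The constant $C_1$ depends only on $\Omega$, $N$, $m_j$, $q_j$, $\mu_j$, $\nu_{jk}$, $\kappa$, $C_0$, $\beta_j$, $\|\Phi_b\|_{C^2}$, $\|\sigma_0\|_{L^\infty}$ and $\|H\|_{L^\infty}$.
\end{theorem}

The exponent in \eqref{e:gaussian} is the one in \eqref{e:g-upper}. Thus no species develops a tail hotter than its own inflow, however strong the fields are. For regular data, the boundary condition holds in the classical sense.

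\begin{theorem}\label{t:boundary}
Suppose in addition that every $g_i$ is Lipschitz on bounded subsets of $\Gamma_-$. Then the solution constructed in Theorem \ref{t:main} is H\"older continuous on each compact subset of $\overline\Omega\times\R^3$, and $f_i=g_i$ at every point of $\Gamma_-$.
\end{theorem}

Differentiability at the grazing set $\{v\cdot n=0\}$ fails already for linear equations with constant coefficients \cite{zhu}. We make no claim about uniqueness or stability. The exclusion principle is essential to our argument, which does not extend to the classical Landau operator.

The upper bounds come from comparing three rates. Suppose that $f\leq1$ is spread over velocities of size $R\gg1$. Collisions then act on these velocities at a rate $O(1)$, even though the density can be as large as $R^3$. If the total kinetic energy is under control, the electric field is $O(R^{4/3})$ and acts at a rate $O(R^{1/3})$. Free transport carries the same particles out of $\Omega$ at a rate of order $R$, and dominates both. We turn this comparison into a barrier. The energy bound, however, uses the conservation laws, which are lost when the coefficients are frozen. For this reason we weaken the self-consistent field by a factor $\theta\leq1$ that depends on the solution, and we prove at the end that $\theta=1$.

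\subsection{Related work}
Steady states of kinetic equations with binary collisions are well understood close to equilibrium. For the Boltzmann equation in a bounded domain, see Esposito--Guo--Kim--Marra \cite{egkm} and Duan--Huang--Wang--Zhang \cite{dhwz}. Chen and Jin \cite{chenjin} treated the stationary Vlasov--Poisson--Boltzmann system in a convex domain. For the Landau equation with Coulomb potential, Kim and Seol \cite{kimseol} recently constructed locally unique, stable steady states when the inflow is a small perturbation of a Maxwellian, or when the wall temperature is nearly constant.

Far from equilibrium, existence in three dimensions is a long-standing problem; see the discussion in \cite{dhwz}. Arkeryd and Nouri obtained $L^1$ solutions of the Boltzmann equation in a slab \cite{an-slab}, and in higher dimensions after truncating the collision operator at small velocities \cite{an}. With self-consistent fields, weak solutions for large data are known without collisions \cite{poupaud,bostan} and for collisions with a background medium \cite{np,bggv}. In particular, Nouri and Poupaud \cite{np} allow Fermi--Dirac statistics and arbitrary geometry. Their construction uses upper solutions, and it does not include collisions of the particles with each other, for which there is no comparison principle. To our knowledge, Theorem \ref{t:main} is the first result that gives smooth steady states for large data in a multidimensional domain with local binary collisions. It is new also for one species without fields.

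For the time-dependent Landau--Fermi--Dirac equation without boundary or fields, Sampaio \cite{sampaio} constructed weak solutions, and Golding and Henderson \cite{gh} constructed global smooth solutions. The observation that an $L^\infty$ bound controls the effect of Coulomb collisions on the tail is due to \cite{gh,ghs}. The bounds in \cite{gh} grow exponentially in time, so they do not produce steady states.

We use several known techniques. The multiplier $x\cdot v$ was applied to energy estimates in star-shaped domains by Bostan \cite{bostan}. Exponential weights in $x\cdot v/\jap v$ appear in the linearized theory of Deng and Duan \cite{dd}. Our lower bounds adapt the mass spreading method of Henderson, Snelson and Tarfulea \cite{hst}, applied to both $f$ and $1-f$ as in \cite{gh}. The change of variables at large velocities is that of Cameron, Silvestre and Snelson \cite{css}, which was extended to the Coulomb case and combined with Schauder estimates in \cite{hs}. The bootstrap by increments is modeled on \cite{is}.

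\subsection{Organization of the paper}
Section \ref{s:coefficients} collects bounds on the coefficients, and Section \ref{s:local} contains weighted local estimates for linear equations. We prove the energy estimate in Section \ref{s:energy}. In Section \ref{s:upper}, we construct approximate solutions together with their upper bounds. Section \ref{s:lower} shows that their diffusion matrices do not degenerate. The proofs of Theorems \ref{t:main} and \ref{t:boundary} are completed in Section \ref{s:regularity}. Appendix \ref{s:A} treats the linear inflow problem.

\subsection{Notation}
A constant is \emph{universal} if it has the same dependence as $C_1$ in Theorem \ref{t:main}. We write $X\lesssim Y$ when $X\leq CY$ with $C$ universal. Other constants may depend on more, but never on the approximation parameter $\delta$. We set $\jap v=(1+|v|^2)^{1/2}$ and $\ell=\sup_\Omega|x|$. The operator $(-\Delta)^{-1}$ is taken with zero Dirichlet data, and $\Phi_0$ is the solution of \eqref{e:poisson} with $\kappa=0$. By $W^{2,p}$ estimates, $\|\Phi_0\|_{C^1(\overline\Omega)}\lesssim1$. All H\"older norms are Euclidean, and $C^s$ means $C^{\lfloor s\rfloor,s-\lfloor s\rfloor}$. The kinetic cylinders are $\mathcal Q_r=(-r^2,0]\times B_{r^3}\times B_r$.

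\section{The coefficients of the system}\label{s:coefficients}

The first two lemmas concern functions of $v$ alone. In the first, we need the exact dependence on the width $R$ of the distribution.

\begin{lemma}\label{l:size}
Let $0\leq h\leq\Lambda e^{-|v|/R}$ with $R\geq1$. Then
\[|a*h|\lesssim\frac{\Lambda R^3}{R+|v|},\qquad|\nabla(a*h)|+|b*h|\lesssim\Lambda R.\]
\end{lemma}
\begin{proof}
We have $|a(z)|\lesssim|z|^{-1}$ and $|\nabla a(z)|+|b(z)|\lesssim|z|^{-2}$. For $k=1,2$, scaling gives
\[\int_{\R^3}|v-w|^{-k}e^{-|w|/R}\dd w=R^{3-k}\int_{\R^3}|v/R-w|^{-k}e^{-|w|}\dd w\lesssim R^{3-k}\jap{v/R}^{-k}.\qedhere\]
\end{proof}

Let $\cN(v)$ be the symmetric matrix defined by
\[\xi\cdot\cN(v)\xi=\jap v^{-3}\left(|\xi|^2+|v\times\xi|^2\right).\]
Its eigenvalues are $\jap v^{-3}$ and $\jap v^{-1}$. The formula shows that $\cN(v)$ and $\cN(v_0)$ are comparable as quadratic forms, with an absolute constant, when $|v-v_0|\leq1$. The next lemma is standard; compare \cite{css,hst}.

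\begin{lemma}\label{l:elliptic}
Let $h$ be as in Lemma \ref{l:size}. Then $a*h\leq C\cN$, where $C$ depends on $\Lambda$ and $R$. If $h\geq\eta$ in $B_r(w_0)$, then $a*h\geq c\,\cN$, where $c>0$ depends on $\eta$, $r$ and $w_0$.
\end{lemma}
\begin{proof}
We start from
\[\xi\cdot(a*h)(v)\xi=\frac1{8\pi}\int_{\R^3}\frac{|(v-w)\times\xi|^2}{|v-w|^3}h(w)\dd w.\]
For the upper bound we may assume $|v|\geq1$. Where $|v-w|\geq|v|/2$, the fraction is at most $16|v|^{-3}(|v\times\xi|^2+|w|^2|\xi|^2)$. The remaining region contributes at most $C|v|^2e^{-|v|/(2R)}|\xi|^2$.

For the lower bound, we use $|v-w|\leq C\jap v$ in $B_r(w_0)$ and
\[\frac1{|B_r|}\int_{B_r(w_0)}|(v-w)\times\xi|^2\dd w=|(v-w_0)\times\xi|^2+\frac25r^2|\xi|^2\geq c\left(|v\times\xi|^2+|\xi|^2\right).\qedhere\]
\end{proof}

\begin{lemma}\label{l:field}
For $\sigma\in L^\infty(\Omega)$, we have $\|\nabla(-\Delta)^{-1}\sigma\|_{L^\infty}\lesssim\|\sigma\|_{L^\infty}^{4/9}\|\sigma\|_{L^{5/3}}^{5/9}$.
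\end{lemma}
\begin{proof}
The Green function of $\Omega$ satisfies $|\nabla_xG(x,y)|\lesssim|x-y|^{-2}$; see \cite{gw}. Splitting the integral at $|x-y|=r$ and using H\"older's inequality, we bound the left-hand side by a multiple of $r\|\sigma\|_{L^\infty}+r^{-4/5}\|\sigma\|_{L^{5/3}}$. It remains to optimize in $r$.
\end{proof}

\section{Local estimates}\label{s:local}

We recall two interior estimates for linear kinetic equations. Part (a) is from \cite{gimv}. Part (b) is the local Schauder estimate of \cite{im} (see also \cite{hs}), in the weaker form obtained by comparing the kinetic and Euclidean distances on $\mathcal Q_1$.

\begin{theorem}\label{t:local}
Let $A$ be symmetric with $0<\lambda I\leq A\leq\Lambda I$, and let $|B|\leq\Lambda$ in $\mathcal Q_1$.
\begin{enumerate}
\item[(a)] There are $\eps,C>0$, depending only on $\lambda$ and $\Lambda$, such that bounded weak solutions of $\partial_tu+v\cdot\nabla_xu-\nabla_v\cdot(A\nabla_vu)+B\cdot\nabla_vu=S$ in $\mathcal Q_1$ satisfy
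\[\|u\|_{C^\eps(\mathcal Q_{1/2})}\leq C\left(\|u\|_{L^\infty(\mathcal Q_1)}+\|S\|_{L^\infty(\mathcal Q_1)}\right).\]
\item[(b)] Let $\eps\in(0,1)$ and suppose $\|A\|_{C^\eps(\mathcal Q_1)}+\|B\|_{C^\eps(\mathcal Q_1)}\leq\Lambda$. Then smooth solutions of $\partial_tu+v\cdot\nabla_xu-A:D_v^2u+B\cdot\nabla_vu=S$ in $\mathcal Q_1$ satisfy
\[\|u\|_{C^{(2+\eps)/3}(\mathcal Q_{1/2})}+\|(\nabla_vu,D_v^2u)\|_{C^{\eps/3}(\mathcal Q_{1/2})}\leq C\left(\|u\|_{L^\infty(\mathcal Q_1)}+\|S\|_{C^\eps(\mathcal Q_1)}\right),\]
with $C$ depending only on $\lambda$, $\Lambda$ and $\eps$.
\end{enumerate}
\end{theorem}

We will apply these estimates to families of functions of $(x,v)$ indexed by a small parameter $\delta>0$, and sometimes also by a small increment $h\in\R^3$. For $s\geq0$, we say that a family $u$ belongs to $\cS^s$ if for every ball $\Omega'\Subset\Omega$ there is an $\eps>0$ such that
\begin{equation}\label{e:class}
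\|u\|_{C^{s+\eps}(\Omega'\times B_1(v_0))}\leq C_p\jap{v_0}^{-p},\qquad v_0\in\R^3,
\end{equation}
for every $p$, uniformly for all sufficiently small values of the parameters. We write $u\in\cM^s$ if \eqref{e:class} holds for some $p\in\R$. The product of a family in $\cM^s$ and a family in $\cS^s$ is in $\cS^s$.

\begin{lemma}\label{l:weighted}
Let $u$, $A$ and $B$ be families of smooth functions such that
\begin{equation}\label{e:elliptic}
C^{-1}(\cN(v)+\delta I)\leq A\leq C(\cN(v)+\delta I),\qquad|B|\leq C\jap v.
\end{equation}
\begin{enumerate}
\item[(a)] Suppose that $u$ and $S=v\cdot\nabla_xu-\nabla_v\cdot(A\nabla_vu)+B\cdot\nabla_vu$ are uniformly $O(\jap v^{-p})$ for every $p$. Then $u\in\cS^0$.
\item[(b)] Suppose that $A,B\in\cM^0$, and that $u$ and $S=v\cdot\nabla_xu-A:D_v^2u+B\cdot\nabla_vu$ are in $\cS^0$. Then $u\in\cS^{2/3}$ and $\nabla_vu,D_v^2u\in\cS^0$.
\end{enumerate}
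\end{lemma}
\begin{proof}
Fix balls $\Omega'\Subset\Omega''\Subset\Omega$ and a point $(x_0,v_0)\in\Omega'\times\R^3$. We use the change of variables of \cite[Lemma 4.1]{css}, adjusted for the term $\delta I$. Let
\[T=(\cN(v_0)+\delta I)^{1/2},\qquad r=c\jap{v_0}^{-k},\]
with $c$ small and $k\geq3$. Note that $|T|\leq2$ and $|T^{-1}|\leq\jap{v_0}^{3/2}$. The map
\[\mathcal T(t,y,w)=(x_0+r^2tv_0+r^3Ty,\ v_0+rTw)\]
has Lipschitz constant at most $Cr$ and sends $\mathcal Q_1$ into $\Omega''\times B_1(v_0)$. The function $u\circ\mathcal T$ solves the corresponding equation of Theorem \ref{t:local}, with coefficients and source
\[\hat A=T^{-1}(A\circ\mathcal T)T^{-1},\qquad\hat B=rT^{-1}(B\circ\mathcal T),\qquad\hat S=r^2S\circ\mathcal T.\]
By \eqref{e:elliptic}, the ellipticity constants of $\hat A$ are independent of $x_0$, $v_0$ and $\delta$, and $|\hat B|\leq Cr\jap{v_0}^{5/2}\leq C$. In case (b), the $C^\eps$ seminorms of $\hat A$ and $\hat B$ are at most $Cr^\eps$ times a fixed power of $\jap{v_0}$. They are therefore bounded if $k$ is large enough.

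Theorem \ref{t:local} now applies with a uniform exponent and a uniform constant, and its right-hand side is $O(\jap{v_0}^{-p})$ for every $p$. Restricting to $t=0$ and undoing the change of variables costs a fixed power of $\jap{v_0}$. We obtain the desired bounds in a ball around $(x_0,v_0)$ whose radius is a fixed negative power of $\jap{v_0}$, up to a constant. For pairs of points that are farther apart, we estimate the H\"older quotients by the supremum norms just obtained. This again costs only a fixed power.
\end{proof}

\section{The energy estimate}\label{s:energy}

This is the only section that uses the conservation laws or the assumption that $\Omega$ is star-shaped.

\begin{proposition}\label{p:energy}
There is a universal constant $K>0$ with the following property. Let $\theta\in(0,1]$, and let $(f,\Phi)$ be a smooth solution of \eqref{e:main}--\eqref{e:poisson} with $\theta\kappa$ in place of $\kappa$. Then $\|\sigma[f]\|_{L^{5/3}(\Omega)}\leq K$.
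\end{proposition}
\begin{proof}
Since $\nu_{ij}=\nu_{ji}$ and $J_{ij}(v,w)=-J_{ji}(w,v)$, we have for each $x\in\Omega$
\[\sum_i\mu_i\int Q_i(f)\varphi_i\dd v=-\frac12\sum_{i,j}\nu_{ij}\iint\left(\frac{\nabla\varphi_i(v)}{m_i}-\frac{\nabla\varphi_j(w)}{m_j}\right)\cdot a(v-w)J_{ij}\dd w\dd v.\]
As $a(z)z=0$, this vanishes for $\varphi_i=\alpha_i(x)+m_i\big(\xi(x)\cdot v+e|v|^2\big)$. If $\alpha_i$ and $\xi$ are in $C^1(\overline\Omega)$, such functions are admissible in \eqref{e:green}, by approximation, the Gaussian decay and Lemma \ref{l:size}. Therefore
\begin{equation}\label{e:conservation}
\sum_i\mu_i\int_\Gamma(v\cdot n)\,\gamma f_i\,\varphi_i=\sum_i\mu_i\int_\cO f_i\left(v\cdot\nabla_x\varphi_i+F_i\cdot\nabla_v\varphi_i\right).
\end{equation}

The right-hand side is zero for $\varphi_i=1$ and for $\varphi_i=m_i|v|^2/2+q_i\Phi$. The first choice bounds the outgoing flux of particles. The second then bounds the outgoing flux of kinetic energy, because $\Phi=\Phi_b$ on $\partial\Omega$. Hence
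\begin{equation}\label{e:flux}
\sum_i\int_\Gamma|v\cdot n|\jap v^2\,\gamma f_i\lesssim1.
\end{equation}

Next we take $\varphi_i=m_i\,x\cdot v$. Write $\Phi=\Phi_0+\theta\kappa U$, where $U=(-\Delta)^{-1}\sigma[f]$. From \eqref{e:conservation} and \eqref{e:flux},
\[\sum_i\mu_im_i\int_\cO|v|^2f_i+\theta\kappa\int_\Omega\Delta U\,(x\cdot\nabla U)\lesssim1+\sum_i\int_\cO\jap vf_i,\]
where the last term accounts for $\Phi_0$ and $H$. The Pohozaev identity reads
\[\int_\Omega\Delta U\,(x\cdot\nabla U)=\frac12\int_\Omega|\nabla U|^2+\frac12\int_{\partial\Omega}(x\cdot n)|\nabla U|^2.\]
So the term containing $U$ is nonnegative, and we may drop it. Let $E=\sum_i\int_\cO|v|^2f_i$. Using $f_i\leq1$ for $|v|\leq r$, we get $E\lesssim r^4+E/r$ for all $r\geq1$. Since $E$ is finite, $E\lesssim1$.

Similarly, $\int f_i\dd v\lesssim r^3+r^{-2}\int|v|^2f_i\dd v$ for all $r>0$. Optimizing gives $(\int f_i\dd v)^{5/3}\lesssim\int|v|^2f_i\dd v$, and we conclude by integrating in $x$.
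\end{proof}

\section{Gaussian upper bounds}\label{s:upper}

We now introduce the approximate problem. Let $\delta\in(0,1]$, and let $f=(f_1,\dots,f_N)$ take values in $[0,1]^N$ and decay exponentially in $v$. We extend $f$ by zero outside $\cO$. Let $\tilde f$ be its convolution with a smooth, nonnegative, radial kernel of integral one supported in $B_\delta\subset\R^6$. With $K$ from Proposition \ref{p:energy}, define
\begin{equation}\label{e:theta}
\tilde\theta=\frac K{\max\{K,\|\sigma[\tilde f]\|_{L^{5/3}(\Omega)}\}},\qquad\tilde\Phi=\Phi_0+\tilde\theta\kappa(-\Delta)^{-1}\sigma[\tilde f],
\end{equation}
and
\begin{gather*}
A^i=\bar a_i[\tilde f]+\delta I,\qquad c^i=\bar c_i[\tilde f]\,\tilde f_i,\qquad B_H^i=\frac{q_i}{m_i}\,\frac{v\times H}{1+\delta|v|^2},\\
B^i=B_H^i-\frac{q_i}{m_i}\nabla\tilde\Phi+(1-2\tilde f_i)\,\bar b_i[\tilde f].
\end{gather*}
These coefficients are bounded and smooth in $\cO$, and $\nabla_vA^i$ is bounded. With $B_*^i=B^i-\nabla_v\cdot A^i$, let
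\begin{align*}
L^iu&=v\cdot\nabla_xu-\nabla_v\cdot(A^i\nabla_vu)+B^i\cdot\nabla_vu\\
&=v\cdot\nabla_xu-A^i:D_v^2u+B_*^i\cdot\nabla_vu.
\end{align*}
In view of \eqref{e:Q}, we look for a fixed point of the map $f\mapsto u$ defined by the linear problems
\begin{equation}\label{e:approx}
L^iu_i+(c^i+\delta)u_i=c^i\quad\text{in }\cO,\qquad u_i=g_i\quad\text{on }\Gamma_-.
\end{equation}
By Proposition \ref{p:linear}, solving \eqref{e:approx} reduces to finding a \emph{barrier}. This is a positive function $W$, decaying exponentially in $v$, such that
\begin{equation}\label{e:barrier}
W\geq g_i\quad\text{on }\Gamma_-,\qquad L^iW\geq c^i\quad\text{a.e. in }\{W<1\}.
\end{equation}
Both of our barriers come from the following computation.

\begin{lemma}\label{l:computation}
Let $\phi\in C^{1,1}$ be convex and nondecreasing, let $M\geq1$, and let $W$ be a positive multiple of $\exp(-\phi(\jap v)+Mx\cdot v/\jap v)$. There is a universal $C$ such that, a.e. in $\{|v|\geq1\}$,
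\[\frac{L^iW}W\geq\frac M2\jap v-C\left[M+|B_*^i-B_H^i|\left(\phi'+\frac M{\jap v}\right)+|A^i|\left(\phi'+\frac M{\jap v}\right)^2\right].\]
\end{lemma}
\begin{proof}
With $w=\log W$, we have
\[L^iW/W=v\cdot\nabla_xw-A^i:D_v^2w-\nabla_vw\cdot A^i\nabla_vw+B_*^i\cdot\nabla_vw.\]
The first term equals $M|v|^2/\jap v\geq M\jap v/2$. Since $\phi(\jap v)$ is convex in $v$, we have $D_v^2w\leq CM\jap v^{-2}I$. Also $|\nabla_vw|\lesssim\phi'+M/\jap v$. Finally, $B_H^i$ is orthogonal to $v$ and $|B_H^i|\lesssim|v|$, so $|B_H^i\cdot\nabla_vw|\lesssim M$.
\end{proof}

The key point in the next lemma is that the same $R$ appears in the hypothesis and in the conclusion. Set
\[W_0=\exp\left(1+\ell-\frac{\jap v}R+\frac{x\cdot v}{\jap v}\right),\qquad G_0=\exp\left(1+2\ell-\frac{\jap v}R\right),\]
so that $e^{1-\jap v/R}\leq W_0\leq G_0\leq e^{2\ell}W_0$.

\begin{lemma}\label{l:first}
There is a universal $R\geq2$ with the following property. If $f_j\leq G_0$ for all $j$, then $W_0$ satisfies \eqref{e:barrier} for all $i$. Moreover,
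\begin{equation}\label{e:bounds}
|A^i|\lesssim\jap v^{-1}+\delta,\qquad|B^i-B_H^i|+|B_*^i-B_H^i|\lesssim1,\qquad0\leq c^i\lesssim\tilde f_i.
\end{equation}
\end{lemma}
\begin{proof}
In this proof, constants are independent of $R$ until it is chosen. We have $\tilde f_j\leq\min\{1,eG_0\}$. Thus $c^i\lesssim\tilde f_i\lesssim W_0$ and $|\sigma[\tilde f]|\lesssim R^3$. By \eqref{e:theta}, $\|\tilde\theta\sigma[\tilde f]\|_{L^{5/3}}\leq K$, so Lemma \ref{l:field} gives $|\nabla\tilde\Phi|\lesssim R^{4/3}$. Together with Lemma \ref{l:size}, this yields
\begin{equation}\label{e:R-bounds}
|A^i|\lesssim\frac{R^3}{R+|v|}+\delta\lesssim R^2,\qquad|B^i-B_H^i|+|B_*^i-B_H^i|\lesssim R^{4/3}.
\end{equation}
Where $W_0<1$, we have $\jap v>R$. On this set, Lemma \ref{l:computation} with $M=1$ and $\phi'=1/R$ gives
\[L^iW_0-c^i\geq\left(R/2-CR^{1/3}\right)W_0.\]
The right-hand side is nonnegative for $R$ large.

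The inequality $g_i\leq e^{1-\jap v/R}$ holds for $\jap v\leq R$ because $g_i\leq1$. For $\jap v\geq R$, it follows from the Gaussian bound in \eqref{e:g-upper} if $R$ is large. We fix such an $R$, and \eqref{e:R-bounds} becomes \eqref{e:bounds}.
\end{proof}

The added viscosity prevents us from using an exact Gaussian as the second barrier. Instead, let $\phi_i(0)=0$ and $\phi_i'(r)=2\beta_i\min\{r,1/\delta\}$. Then $\phi_i(r)\leq\beta_ir^2$, with equality for $r\leq1/\delta$. For $i=1,\dots,N$, set
\[W_i=\exp\left(k+M\ell-\phi_i(\jap v)+M\frac{x\cdot v}{\jap v}\right),\qquad G_i=\exp\big(k+2M\ell-\phi_i(\jap v)\big),\]
so that $e^{k-\beta_i\jap v^2}\leq W_i\leq G_i\leq e^{2M\ell}W_i$.

\begin{lemma}\label{l:second}
There are universal $M$ and $k$ such that, if $f_j\leq\min\{G_0,G_j\}$ for all $j$, then $W_i$ satisfies \eqref{e:barrier} for each $i$.
\end{lemma}
\begin{proof}
By \eqref{e:bounds}, we have $|A^i|(\phi_i')^2\lesssim(\jap v^{-1}+\delta)\min\{\jap v,1/\delta\}^2\lesssim\jap v$. Lemma \ref{l:computation} then gives
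\[L^iW_i/W_i\geq M\jap v/2-C(\jap v+M^2),\qquad|v|\geq1.\]
We take $M=2C+2$. Since $\delta\phi_i'\leq2\beta_i$, we have $\tilde f_i\leq e^{2\beta_i}G_i$. Hence $c^i\lesssim W_i$, with a constant independent of $k$. It follows that $L^iW_i\geq c^i$ for $\jap v\geq r_0$, where $r_0\geq2$ is universal and independent of $k$. Finally, we choose $k$ so that $k\geq\beta_ir_0^2$ and $e^{k-\beta_i}\geq C_0$ for all $i$. Then $W_i\geq1$ for $\jap v\leq r_0$, and $W_i\geq g_i$ on $\Gamma_-$.
\end{proof}

\begin{proposition}\label{p:approx}
For each $\delta\in(0,1]$, there is $f^\delta\in C^\infty(\cO)^N$ such that $u=f=f^\delta$ solves \eqref{e:approx} weakly. Both $f_i^\delta$ and $\gamma f_i^\delta$ lie between $0$ and $\min\{1,G_0,G_i\}$.
\end{proposition}
\begin{proof}
Consider the closed convex set
\[\mathcal K=\left\{f\in L^2(\cO)^N:0\leq f_i\leq\min\{1,G_0,G_i\}\text{ for all }i\right\}.\]
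By Lemmas \ref{l:first} and \ref{l:second} and Proposition \ref{p:linear}, the map $f\mapsto u$ is well defined from $\mathcal K$ to itself, and the traces obey the same bounds.

For fixed $\delta$, the coefficients are bounded and elliptic, uniformly over $\mathcal K$. By Theorem \ref{t:local}(a), the image of the map is equicontinuous on compact subsets of $\cO$. It is dominated by $G_0$, so it is relatively compact in $L^2$.

To check continuity, let $f^n\to f$ in $\mathcal K$. The corresponding coefficients converge pointwise and boundedly. Every subsequence of the solutions $u^n$ has a further subsequence that converges in $L^2$, with $\nabla_vu^n$ converging weakly in $L^2$ and $\gamma u^n$ weakly-$*$ in $L^\infty$. The limit solves \eqref{e:approx} with the coefficients of $f$, and uniqueness shows that $u^n\to u$.

Schauder's theorem now provides a fixed point. It solves a linear equation with smooth coefficients, smooth source and $A^i\geq\delta I$. Since $[\partial_{v_k},v\cdot\nabla_x]=\partial_{x_k}$, it is smooth in $\cO$ by H\"ormander's theorem \cite{hormander}.
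\end{proof}

From now on, $A^i$, $B^i$, $B_*^i$, $c^i$ and $L^i$ are those associated with $f^\delta$.

\section{Lower bounds}\label{s:lower}

By \eqref{e:bounds}, there is a universal $\Lambda$ such that
\[|A^i|\leq\Lambda,\qquad|B^i|+|B_*^i|\leq\Lambda\jap v,\qquad0\leq c^i+\delta\leq\Lambda.\]
In this section, we fix a species $i$ that satisfies \eqref{e:g-lower}. We call a set $Z\subset\R^6$ \emph{nondegenerate} if there is an $\eta>0$ such that $\eta\leq f_i^\delta\leq1-\eta$ in $Z\cap\cO$ for all small $\delta$. A point $x\in\overline\Omega$ is \emph{good} if $(x,v)$ has a nondegenerate neighborhood for some $v$. The good points form a relatively open subset of $\overline\Omega$.

If $(x_0,v_0)$ has a nondegenerate neighborhood, then $\eta/4\leq\tilde f_i^\delta\leq1-\eta$ at the points of $\cO$ near $(x_0,v_0)$, for small $\delta$. The factor $1/4$ allows for the part of the mollifier that falls outside $\cO$. Since all the $\nu_{ji}$ are positive, Lemma \ref{l:elliptic} shows that
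\begin{equation}\label{e:good}
C^{-1}(\cN(v)+\delta I)\leq A^j(x,v)\leq C(\cN(v)+\delta I),\qquad v\in\R^3,\quad j=1,\dots,N,
\end{equation}
for small $\delta$ and all $x\in\Omega$ near any given good point. We will show that every point is good. The tool is a lemma that moves nondegeneracy along a trajectory, and that needs ellipticity only where the trajectory accelerates.

\begin{lemma}\label{l:tube}
Let $X\in C^2([0,\tau];\R^3)$ and $V=X'$. Let $\rho>0$ and $0<r\leq1$ satisfy
\begin{equation}\label{e:short}
8r\tau\leq\rho,\qquad40\Lambda\tau\left(1+\sup|V|\right)\leq r^2.
\end{equation}
Set $Z_t=B_\rho(X(t))\times B_r(V(t))$, and suppose that for some $\eta,\lambda>0$:
\begin{enumerate}
\item[(i)] $Z_0$ is nondegenerate;
\item[(ii)] $\eta\leq g_i\leq1-\eta$ on $Z_t\cap\Gamma_-$ for all $t$;
\item[(iii)] for small $\delta$, we have $A^i\geq\lambda I$ in $Z_t\cap\cO$ whenever $V'(t)\neq0$.
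\end{enumerate}
Then $B_{\rho/4}(X(\tau))\times B_{r/4}(V(\tau))$ is nondegenerate.
\end{lemma}
\begin{proof}
We may assume that (i) holds with the same $\eta$. Define
\[P=\frac{|x-X(t)|^2}{\rho^2}+\frac{|v-V(t)|^2}{r^2}+\frac t{2\tau},\qquad\psi=(1-P)_+,\qquad\varphi=\eta e^{-\omega t}\psi^3.\]
Where $P<1$, we have $(x,v)\in Z_t$ and $\jap v\leq2(1+\sup|V|)$. There, by \eqref{e:short},
\[(\partial_t+L^i)P\geq\frac1{2\tau}-\frac{2r}\rho-\frac{6\Lambda}{r^2}-\frac{4\Lambda(1+\sup|V|)}r-|V'||\nabla_vP|\geq-|V'||\nabla_vP|.\]
It follows that
\[(\partial_t+L^i+c^i+\delta)\varphi\leq\eta e^{-\omega t}\psi\left[(\Lambda-\omega)\psi^2+3\psi|V'||\nabla_vP|-6\nabla_vP\cdot A^i\nabla_vP\right].\]
By (iii) and Young's inequality, the right-hand side is nonpositive for $\omega=\Lambda+\sup|V'|^2/\lambda$.

We regard $f_i^\delta$ as a time-independent solution of the evolution equation. By (i) and (ii), Lemma \ref{l:maximum} applies to $\varphi-f_i^\delta$ with $k=0$, and to $\varphi+f_i^\delta$ with $k=1$. Hence $\varphi(\tau)\leq f_i^\delta\leq1-\varphi(\tau)$. On the set in the statement, $\psi(\tau)\geq3/8$.
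\end{proof}

\begin{proposition}\label{p:lower}
Every compact subset of $\cO$ is nondegenerate, and \eqref{e:good} holds uniformly in $x\in\Omega$ for all small $\delta$.
\end{proposition}
\begin{proof}
Let $\mathcal G$ be the open set of good points in $\Omega$.

\emph{Step 1: $\mathcal G$ is not empty.} Take $(x_0,v_0)$ in the open set of \eqref{e:g-lower}, and let $X(t)=x_0+(t-\tau)v_0$. Fix a small $r\leq|v_0\cdot n(x_0)|/32$, and put $\rho=8r\tau$. For small $\tau$, conditions \eqref{e:short} and (ii) hold, and
\[\operatorname{dist}(X(0),\Omega)\geq\tau|v_0\cdot n(x_0)|/2>\rho.\]
Thus $Z_0$ does not meet $\cO$, and (i) and (iii) are vacuous. By Lemma \ref{l:tube}, $x_0$ is good, and so are the nearby points of $\Omega$.

\emph{Step 2: Compact subsets of $\mathcal G\times\R^3$ are nondegenerate.} Let $x_1\in\mathcal G$ and $v_1\in\R^3$. Choose $v_0$, $\rho$ and $r\leq1$ so that $B_\rho(x_1)\times B_r(v_0)$ is nondegenerate and \eqref{e:good} holds in $B_{2\rho}(x_1)\Subset\Omega$. The path
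\[X(t)=x_1+t(1-t/\tau)^2v_0-(t^2/\tau)(1-t/\tau)v_1\]
joins $(x_1,v_0)$ to $(x_1,v_1)$ in phase space, and $|V|\leq|v_0|+|v_1|$. For small $\tau$, it stays in $B_\rho(x_1)$ and satisfies \eqref{e:short}. Condition (ii) is vacuous, and (iii) follows from \eqref{e:good}. So $(x_1,v_1)$ has a nondegenerate neighborhood, and the claim follows by compactness.

\emph{Step 3: $\mathcal G=\Omega$.} Let $x_1\in\Omega\cap\overline{\mathcal G}$ and $d=\operatorname{dist}(x_1,\partial\Omega)$. Choose $x_2\in\mathcal G$ with $|x_1-x_2|<\min\{d/2,1/(80\Lambda)\}$, and then $\rho<d/2$ with $B_\rho(x_2)\Subset\mathcal G$. Take
\begin{equation}\label{e:line}
r=1,\qquad0<\tau\leq\min\{\rho/8,1/(80\Lambda)\},\qquad X(t)=x_2+(t/\tau)(x_1-x_2).
\end{equation}
Since $\tau(1+|V|)=\tau+|x_1-x_2|$, condition \eqref{e:short} holds. Step 2 gives (i), while (ii) and (iii) are vacuous. Hence $x_1\in\mathcal G$. As $\Omega$ is connected, $\mathcal G=\Omega$.

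\emph{Step 4: Every $x_1\in\partial\Omega$ is good.} Choose $d\leq1/(80\Lambda)$ so small that $x_1-sn(x_1)$ lies in $\Omega$, at distance $s$ from $\partial\Omega$, for $0<s\leq d$. Let $x_2=x_1-dn(x_1)$. Choose $\rho<d/2$ such that $n\cdot n(x_1)\geq1/2$ on $\partial\Omega\cap B_{2\rho}(x_1)$. We use \eqref{e:line} again, with $\tau<d/2$. If $(x,v)\in Z_t\cap\Gamma$, then $|X(t)-x_1|<\rho$, so $|x-x_1|<2\rho$ and $v\cdot n(x)\geq d/(2\tau)-1>0$. Thus $Z_t$ does not meet $\Gamma_-$, and Lemma \ref{l:tube} shows that $x_1$ is good.

The first assertion follows from Steps 2 and 3. The second follows because $\overline\Omega$ is compact and all its points are good.
\end{proof}

\section{Global estimates and existence}\label{s:regularity}

We can now estimate the derivatives of $f^\delta$ uniformly in $\delta$.

\begin{proposition}\label{p:smooth}
For every $s\geq0$, the family $f^\delta$ belongs to $\cS^s$.
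\end{proposition}
\begin{proof}
We drop $\delta$ from the notation. The equations are $L^if_i=S_i$, where $S_i=c^i(1-f_i)-\delta f_i$. By Propositions \ref{p:approx} and \ref{p:lower} and Lemma \ref{l:weighted}(a), we have $f\in\cS^0$. We will use repeatedly that
\begin{equation}\label{e:transfer}
f\in\cS^s\quad\Longrightarrow\quad A^i,B_*^i\in\cM^s\ \text{ and }\ S_i\in\cS^s.
\end{equation}
Indeed, $\cS^s$ is preserved by mollification and by products. Convolution with $a$ or $b$ maps $\cS^s$ into $\cM^s$, because these kernels are locally integrable and bounded at infinity. Interior estimates for the Poisson equation give $\nabla\tilde\Phi\in\cM^s$, and $B_H^i\in\cM^s$ by inspection.

We prove the following statement by induction on the integer $k\geq0$:
\[f\in\cS^k,\qquad\text{and}\quad D_v^2f\in\cS^{k-1}\ \text{ if }k\geq1.\]
The case $k=0$ is done. Assume the statement for $k$, and let $u=\partial^\alpha f_i$ be a derivative of order $k$ in $(x,v)$. Then $L^iu=S_\alpha$, where
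\begin{align*}
S_\alpha={}&\partial^\alpha S_i-[\partial^\alpha,v\cdot\nabla_x]f_i\\
&+\sum_{0<\alpha'\leq\alpha}\binom\alpha{\alpha'}\left(\partial^{\alpha'}A^i:D_v^2\partial^{\alpha-\alpha'}f_i-\partial^{\alpha'}B_*^i\cdot\nabla_v\partial^{\alpha-\alpha'}f_i\right).
\end{align*}
The commutator is a linear combination of derivatives of order $k$. So $S_\alpha\in\cS^0$, by \eqref{e:transfer} and the induction hypothesis. Applying Lemma \ref{l:weighted}(b) for all $i$ and $\alpha$, we obtain
\begin{equation}\label{e:first-gain}
f\in\cS^{k+2/3},\qquad\nabla_vf,\ D_v^2f\in\cS^k.
\end{equation}
We insert this into \eqref{e:transfer} and the formula for $S_\alpha$, in which $|\alpha-\alpha'|\leq k-1$. This gives $S_\alpha\in\cS^{2/3}$ and $A^i,B_*^i\in\cM^{2/3}$.

For small $h\in\R^3$, write $u_h(x,v)=|h|^{-1/2}\big(u(x+h,v)-u(x,v)\big)$. This operation maps $C^{2/3}$ into $C^{1/6}$, uniformly in $h$. It therefore maps $\cS^{2/3}$ into $\cS^0$ and $\cM^{2/3}$ into $\cM^0$. Consequently, $u_h$ and
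\[L^iu_h=(S_\alpha)_h+(A^i)_h:D_v^2u(x+h,v)-(B_*^i)_h\cdot\nabla_vu(x+h,v)\]
belong to $\cS^0$, and Lemma \ref{l:weighted}(b) gives $u_h\in\cS^{2/3}$. In particular, locally in $x$ and for every $p$,
\[|u(x+2h,v)-2u(x+h,v)+u(x,v)|\leq C_p\jap v^{-p}|h|^{7/6}.\]
By the characterization of H\"older spaces through second differences \cite[Chapter V]{stein}, the local $C^{7/6}$ norm of $u(\cdot,v)$ is $O(\jap v^{-p})$. By \eqref{e:first-gain}, we also have $|u(x,v)-u(x,v')|\leq C_p\jap v^{-p}|v-v'|$ for $|v-v'|\leq1$. Interpolating in $x$ between these two bounds, we get
\[|\nabla_xu(x,v)-\nabla_xu(x,v')|\leq C_p\jap v^{-p}|v-v'|^{1/7}.\]
Thus $\nabla_xu\in\cS^0$. Together with \eqref{e:first-gain}, this is the statement for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:smooth}, there is a sequence $\delta\to0$ along which $f^\delta$ and $\tilde f^\delta$ converge in $C^\infty_{\rm loc}(\cO)$ to a function $f$. All derivatives of $f$ decay rapidly in $v$, locally uniformly in $x$. We may assume that $\gamma f_i^\delta$ converges weakly-$*$ to a function $\gamma f_i$, which equals $g_i$ on $\Gamma_-$. Since $\phi_i(r)\to\beta_ir^2$, both $f_i$ and $\gamma f_i$ are bounded by $\min\{1,C_1e^{-\beta_i|v|^2}\}$, with $C_1=e^{k+2M\ell}$.

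By dominated convergence, $\sigma[\tilde f^\delta]\to\sigma[f]$ in $L^p(\Omega)$ for all $p<\infty$. Therefore
\[\tilde\theta\to\theta:=\frac K{\max\{K,\|\sigma[f]\|_{L^{5/3}}\}}\in(0,1],\qquad\tilde\Phi\to\Phi:=\Phi_0+\theta\kappa(-\Delta)^{-1}\sigma[f]\quad\text{in }C^1(\overline\Omega).\]
The coefficients of \eqref{e:approx} converge pointwise, and boundedly for bounded $v$. By \eqref{e:Q}, the pair $(f,\Phi)$ satisfies the differential equations \eqref{e:main}--\eqref{e:poisson} pointwise, with $\theta\kappa$ in place of $\kappa$.

To obtain the boundary condition, we apply \eqref{e:renormalized} to $f_i^\delta$, with $\chi(u)=u^2/2$ and a cutoff $\zeta(v)^2$. This gives
\[\int_\cO\zeta^2\,\nabla_vf_i^\delta\cdot A^i\nabla_vf_i^\delta\leq C_\zeta\left(1+\|\zeta\nabla_vf_i^\delta\|_{L^2(\cO)}\right).\]
By Proposition \ref{p:lower}, $\nabla_vf^\delta$ is bounded in $L^2(\Omega\times B_r)$ for every $r$, so it converges weakly there to $\nabla_vf$. We can thus pass to the limit in the weak formulation \eqref{e:weak} of \eqref{e:approx}. An integration by parts in $v$ turns the result into \eqref{e:green}.

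We have shown that $(f,\Phi)$ is a smooth solution with coupling constant $\theta\kappa$. Proposition \ref{p:energy} gives $\|\sigma[f]\|_{L^{5/3}}\leq K$, and hence $\theta=1$.

The strict inequalities $0<f_i<1$ follow from Proposition \ref{p:lower}, applied to each species that satisfies \eqref{e:g-lower}. Finally, let $\Omega'\Subset\Omega$ be a ball. On $\Omega'\times B_1(v_0)$, we have the interpolation inequality
\[\|\partial^\alpha f_i\|_{L^\infty}\leq C\|f_i\|_{L^\infty}^{1-|\alpha|/p}\|f_i\|_{C^p}^{|\alpha|/p}\]
for integers $p>|\alpha|$. Taking $p$ large and using \eqref{e:gaussian}, we obtain the Gaussian bounds on the derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:boundary}]
We use the boundary estimate of Silvestre \cite[Theorem 1.2]{silvestre}. It concerns weak solutions of the equation in Theorem \ref{t:local}(a), with prescribed inflow on a $C^{1,1}$ domain, in a unit kinetic cylinder centered at any point with $x_0\in\overline\Omega$. It bounds a H\"older norm of the solution in the half-size cylinder, up to the boundary, by the sum of its $L^2$ norm, a H\"older norm of the inflow and the supremum of the source. The exponent and the constant depend only on the ellipticity constants, the bound on the drift, the domain and the center.

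For a fixed center, all these quantities are controlled for $f_i^\delta$ uniformly in small $\delta$, by \eqref{e:bounds} and Proposition \ref{p:lower}. Hence $f_i$ is H\"older continuous near every point of $\overline\Omega\times\R^3$. Using test functions in \eqref{e:green} that concentrate at $\partial\Omega$, we see that $\gamma f_i$ agrees a.e. with the restriction of $f_i$ to $\Gamma$. By continuity, $f_i=g_i$ everywhere on $\Gamma_-$.
\end{proof}

\appendix

\section{The stationary inflow problem for linear kinetic equations}\label{s:A}

Here we deduce the linear results used above from the time-dependent theory of Zhu \cite{zhu}. Let
\[Lu=v\cdot\nabla_xu-\nabla_v\cdot(A\nabla_vu)+B\cdot\nabla_vu,\]
where $A(x,v)$ is symmetric and uniformly elliptic, and $A$, $\nabla_vA$ and $B(x,v)$ are bounded. Let $c(x,v)\geq0$ be bounded and $S\in L^2$. A \emph{weak solution} of $Lu+cu=S$ is a function with $u,\nabla_vu\in L^2(\cO)$, together with a trace $\gamma u\in L^2_{\rm loc}(\Gamma,|v\cdot n|)$, such that
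\begin{equation}\label{e:weak}
\int_\Gamma(v\cdot n)\,\gamma u\,\varphi+\int_\cO\left[-u\,v\cdot\nabla_x\varphi+\nabla_v\varphi\cdot A\nabla_vu+(B\cdot\nabla_vu+cu-S)\varphi\right]=0
\end{equation}
for all $\varphi\in C_c^1(\R^6)$. Weak solutions $u\in C([0,T];L^2(\cO))$ of
\begin{equation}\label{e:evolution}
(\partial_t+L+c)u=S
\end{equation}
are defined in the same way, and they include the stationary ones.

We need two results from \cite{zhu}. First, if the initial datum, the inflow datum and $S$ are $O(\jap v^{-p})$ for every $p$, then \eqref{e:evolution} has a unique bounded weak solution on each interval $[0,T]$ \cite[Theorem 1.1]{zhu}. Second, weak solutions satisfy a renormalization formula \cite[Section 2.1]{zhu}. For $\chi\in C^{1,1}(\R)$ with $\chi''$ bounded and $\zeta=\zeta(v)\in C_c^1(\R^3)$, it reads
\begin{multline}\label{e:renormalized}
\left[\int_\cO\chi(u)\zeta\right]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Gamma(v\cdot n)\chi(\gamma u)\zeta+\int_{t_1}^{t_2}\!\!\int_\cO\zeta\chi''(u)\,\nabla_vu\cdot A\nabla_vu\\
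=\int_{t_1}^{t_2}\!\!\int_\cO\chi'(u)\left[\zeta(S-cu-B\cdot\nabla_vu)-\nabla\zeta\cdot A\nabla_vu\right].
\end{multline}

\begin{lemma}\label{l:maximum}
Let $u$ be a weak solution of \eqref{e:evolution}, and let $k\geq0$. Suppose that $u(0)\leq k$, that $\gamma u\leq k$ on $(0,T)\times\Gamma_-$, and that $S\leq ck$ a.e. in $\{u>k\}$. Then $u\leq k$ and $\gamma u\leq k$.
\end{lemma}
\begin{proof}
Take $\chi(u)=(u-k)_+^2/2$ in \eqref{e:renormalized}, and let $\zeta$ increase to $1$ with $\nabla\zeta\to0$ uniformly. The integral over $\Gamma_-$ vanishes, and $\chi'(u)(S-cu)\leq0$. We absorb the drift term by Young's inequality and obtain
\[\int_\cO\chi(u(t))+\int_0^t\!\!\int_{\Gamma_+}(v\cdot n)\chi(\gamma u)\leq C\int_0^t\!\!\int_\cO\chi(u).\]
By Gronwall's inequality, both terms on the left vanish.
\end{proof}

Now suppose that $c\geq0$ and $g:\Gamma_-\to[0,1]$ decay exponentially in $v$. A \emph{barrier} is a positive function $W\in C^1(\overline\cO)$, with $\nabla_vW$ Lipschitz in $v$, that has the following properties: $W$, $\nabla_{x,v}W$ and $D_v^2W$ decay exponentially in $v$; $W\geq g$ on $\Gamma_-$; and $LW\geq c$ a.e. in $\{W<1\}$.

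\begin{proposition}\label{p:linear}
Let $\delta>0$, and suppose that a barrier exists. Then the problem
\[Lu+(c+\delta)u=c\quad\text{in }\cO,\qquad\gamma u=g\quad\text{on }\Gamma_-\]
has exactly one weak solution with values in $[0,1]$. For every barrier $W$, both $u$ and $\gamma u$ lie between $0$ and $\min\{1,W\}$. Moreover, $\|\nabla_vu\|_{L^2}$ is bounded in terms of the ellipticity constants, $\|B\|_{L^\infty}$, $\|c\|_{L^2}$, $\|W\|_{L^2}$ and $g$.
\end{proposition}
\begin{proof}
Let $w$ solve $(\partial_t+L+c+\delta)w=c$ for $t>0$, with $w(0)=0$ and inflow $g$. We apply Lemma \ref{l:maximum} to $-w$ with $k=0$ and to $w$ with $k=1$, and get $0\leq w\leq1$. In particular, $\{w>W\}\subset\{W<1\}$, so the lemma applies to $w-W$ with $k=0$. Thus $w$ and $\gamma w$ lie between $0$ and $\min\{1,W\}$. Formula \eqref{e:renormalized} with $\chi(w)=w^2/2$ then bounds $\nabla_vw$ in $L^2((j,j+1)\times\cO)$, uniformly in $j\geq0$, in terms of the stated quantities.

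The function $z=e^{\delta t}(w(t+1)-w(t))$ solves $(\partial_t+L+c)z=0$ with zero inflow, and $|z(0)|\leq1$. By Lemma \ref{l:maximum}, $|w(t+1)-w(t)|\leq e^{-\delta t}$. The averages $u_j=\int_j^{j+1}w\dd t$ are weak solutions of
\[Lu_j+(c+\delta)u_j=c-\big(w(j+1)-w(j)\big)\]
with inflow $g$. Taking weak limits of $u_j$, $\nabla_vu_j$ and $\gamma u_j$ along a subsequence, we obtain a solution with the required bounds.

If $u$ and $u'$ are two solutions with values in $[0,1]$, the same argument applied to $z=e^{\delta t}(u-u')$ gives $|u-u'|\leq e^{-\delta t}$ for all $t$. Hence $u=u'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{an-slab} L.~Arkeryd and A.~Nouri. $L^1$ solutions to the stationary Boltzmann equation in a slab. \emph{Ann. Fac. Sci. Toulouse Math. (6)}, 9:375--413, 2000.

\bibitem{an} L.~Arkeryd and A.~Nouri. The stationary Boltzmann equation in $\R^n$ with given indata. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 1:359--385, 2002.

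\bibitem{bostan} M.~Bostan. Solutions p\'eriodiques en temps des \'equations de Vlasov--Maxwell. \emph{C. R. Math. Acad. Sci. Paris}, 339:451--456, 2004.

\bibitem{bggv} M.~Bostan, I.~M. Gamba, T.~Goudon, and A.~Vasseur. Boundary value problems for the stationary Vlasov--Boltzmann--Poisson equation. \emph{Indiana Univ. Math. J.}, 59:1629--1660, 2010.

\bibitem{css} S.~Cameron, L.~Silvestre, and S.~Snelson. Global a priori estimates for the inhomogeneous Landau equation with moderately soft potentials. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:625--642, 2018.

\bibitem{chenjin} H.~Chen and J.~Jin. Stationary Vlasov--Poisson--Boltzmann system in a convex domain. arXiv:2606.04960, 2026.

\bibitem{dd} D.~Deng and R.~Duan. Spectral gap formation to kinetic equations with soft potentials in bounded domain. \emph{Comm. Math. Phys.}, 397:1441--1489, 2023.

\bibitem{dhwz} R.~Duan, F.~Huang, Y.~Wang, and Z.~Zhang. Effects of soft interaction and non-isothermal boundary upon long-time dynamics of rarefied gas. \emph{Arch. Ration. Mech. Anal.}, 234:925--1006, 2019.

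\bibitem{egkm} R.~Esposito, Y.~Guo, C.~Kim, and R.~Marra. Non-isothermal boundary in the Boltzmann theory and Fourier law. \emph{Comm. Math. Phys.}, 323:177--239, 2013.

\bibitem{gh} W.~Golding and C.~Henderson. Global smooth solutions to the inhomogeneous Landau--Fermi--Dirac equation. arXiv:2608.31071, 2026.

\bibitem{ghs} W.~Golding, C.~Henderson, and L.~Silvestre. Pointwise bounds and obstructions to blowup for the Landau and Boltzmann equations. arXiv:2605.20426, 2026.

\bibitem{gimv} F.~Golse, C.~Imbert, C.~Mouhot, and A.~Vasseur. Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 19:253--295, 2019.

\bibitem{gw} M.~Gr\"uter and K.-O. Widman. The Green function for uniformly elliptic equations. \emph{Manuscripta Math.}, 37:303--342, 1982.

\bibitem{hs} C.~Henderson and S.~Snelson. $C^\infty$ smoothing for weak solutions of the inhomogeneous Landau equation. \emph{Arch. Ration. Mech. Anal.}, 236:113--143, 2020.

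\bibitem{hst} C.~Henderson, S.~Snelson, and A.~Tarfulea. Local existence, lower mass bounds, and a new continuation criterion for the Landau equation. \emph{J. Differential Equations}, 266:1536--1577, 2019.

\bibitem{hormander} L.~H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.}, 119:147--171, 1967.

\bibitem{im} C.~Imbert and C.~Mouhot. The Schauder estimate in kinetic theory with application to a toy nonlinear model. \emph{Ann. H. Lebesgue}, 4:369--405, 2021.

\bibitem{is} C.~Imbert and L.~Silvestre. Global regularity estimates for the Boltzmann equation without cut-off. \emph{J. Amer. Math. Soc.}, 35:625--703, 2022.

\bibitem{kimseol} C.~Kim and J.~Seol. Boundary-driven nonequilibrium for the Coulomb Landau equation. arXiv:2610.30111, 2026.

\bibitem{np} A.~Nouri and F.~Poupaud. Stationary solutions of boundary value problems for a Maxwell--Boltzmann system modelling degenerate semiconductors. \emph{SIAM J. Math. Anal.}, 26:1143--1156, 1995.

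\bibitem{poupaud} F.~Poupaud. Boundary value problems for the stationary Vlasov--Maxwell system. \emph{Forum Math.}, 4:499--527, 1992.

\bibitem{sampaio} P.~Sampaio. Global solutions to the Landau--Fermi--Dirac equation. arXiv:2410.12681, 2024.

\bibitem{silvestre} L.~Silvestre. H\"older estimates for kinetic Fokker--Planck equations up to the boundary. \emph{Ars Inven. Anal.}, Paper No.~6, 2022.

\bibitem{stein} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{zhu} Y.~Zhu. Regularity of kinetic Fokker--Planck equations in bounded domains. \emph{Ann. H. Lebesgue}; arXiv:2206.04536.

\end{thebibliography}

\end{document}
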